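\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ol}{{\mathcal O}}
\newcommand{\f}{\varphi}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\li}{{\mathcal L}}
\newcommand{\pu}{{\mathbb P^1}}
\newcommand{\proj}{\mathbb P}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\cycl}{N_1}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{statement}[theorem]{}

\begin{document}

\title{Rationally cubic connected manifolds covered by lines:\\ classification in Picard number three}
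\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,H)$ be a polarized complex manifold which is covered by lines and in which two general points are joined by a rational curve of degree three. Occhetta and Paterno proved that the Picard number of $X$ is at most three, and that $X$ is an adjunction scroll if equality holds. We classify the pairs of Picard number three, in every dimension and with $H$ only assumed to be ample. We also determine which of them are Fano manifolds. Non-Fano ones exist in every dimension $n\ge 3$, which answers a question of Occhetta and Paterno in the negative.
\end{abstract}

{\footnotesize\noindent{\it Mathematics Subject Classification}: Primary 14M22; Secondary 14J40, 14J45, 14E30.\\
{\it Key words and phrases}: Rationally connected manifolds, rational curves, scrolls.\par}

\section{Introduction}

On a rationally connected manifold $X$ with an ample line bundle $H$, the least degree of a rational curve through two general points measures the complexity of the pair $(X,H)$. When this degree is small and the Picard number is large one can hope for a complete list. For degree two and $H$ very ample the list is due to Ionescu and Russo \cite{IR}: the Picard number is at most two, and the manifolds attaining the bound are
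\begin{itemize}
\item the products $\proj^a\times\proj^b$ with $a,b\ge1$;
\item the smooth divisors of type $(1,1)$ in $\proj^a\times\proj^b$ with $a,b\ge2$;
\item the blow-ups of a projective space along a linear subspace of codimension at least two.
\end{itemize}
We call these the \emph{basic manifolds}. A basic manifold $W$ has two contractions onto projective spaces, and it is polarized by the sum of the two hyperplane classes. Each contraction $\psi\colon W\to\proj^k$ has linear fibers, and its critical values form a linear subspace $\Lambda(\psi)$, possibly empty.\par
\medskip
The study of degree three was started by Occhetta and Paterno \cite{OP1,OP2}. They call $(X,H)$ \emph{rationally cubic connected} (RCC) if two general points of $X$ lie on an irreducible rational curve of $H$-degree three. In \cite{OP1} they proved that a RCC-manifold covered by lines, that is by rational curves of $H$-degree one, has $\rho_X\le 3$, and that for $\rho_X=3$ it is an adjunction scroll over a smooth variety. They gave several examples, all Fano. They left undetermined the base and the structure of the scroll, and asked whether $X$ must be Fano. Later work concerns RCC-manifolds not covered by lines \cite{OP2} and the Picard number in degree four \cite{Su}.

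Our main result is the classification of the border case.

\begin{theorem}\label{main}
Let $(X,H)$ be a polarized manifold of dimension $n$ with $\rho_X\ge3$. Then $(X,H)$ is RCC and covered by lines if and only if it is one of the following.
\begin{enumerate}
\item[(1)] A fiber product $W_1\times_{\proj^k}W_2$ of two contractions $\psi_i\colon W_i\to\proj^k$ of basic manifolds. The subspaces $\Lambda(\psi_1)$ and $\Lambda(\psi_2)$ are disjoint or transversal, and they span $\proj^k$ if both $\psi_i$ are birational. The polarization is the sum of the three hyperplane classes.
\item[(2)] A smooth divisor of type $(1,1,1)$ in $\proj^{a}\times\proj^{b}\times\proj^{c}$, with $a,b,c\ge1$, $n\ge3$ and $H=\Ol(1,1,1)$.
\item[(3)] The blow-up of $\proj_{\proj^{m-1}}(\Ol^{r+1}\oplus\Ol(-1))$ along a smooth divisor of type $(2,1)$ in $\proj(\Ol^{r+1})=\proj^{m-1}\times\proj^r$, with $m\ge3$ and $r\ge1$. Here $H=2\xi+3A-E$, where $\xi$ is the tautological class, $A$ the hyperplane class of $\proj^{m-1}$ and $E$ the exceptional divisor.
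\item[(4)] The projectivization, with its tautological class, of an ample vector bundle $\E$ of rank $n-1\ge2$ on a surface $S$, where either
\begin{itemize}
\item $S=\pu\times\pu$, $\det\E=\Ol(n,n)$ and $H^n\le n^2+n-1$, or
\item $S=\mathbb F_1$, $\det\E=nh+(n-1)A$ and $H^n\le (n+1)(3n-2)/2$,
\end{itemize}
$h$ being the pull-back of a line of $\proj^2$ and $A$ a fiber of $\mathbb F_1\to\pu$.
\end{enumerate}
\end{theorem}

The list is effective. In particular, in case (4) every positive value of $H^n$ in the stated ranges occurs, for every $n\ge3$. The examples of Picard number three in \cite{OP1} belong to cases (1) and (2). The question on the Fano property has the following answer.

\begin{corollary}\label{fano}
Let $(X,H)$ be RCC and covered by lines, with $\rho_X=3$. Then $X$ is rational. It fails to be Fano exactly in the following cases:
\begin{itemize}
\item in case {\rm(1)}, when $k=1$ and neither $W_i$ is a product;
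\item in case {\rm(3)}, when $m\le r+1$;
\item always in case {\rm(4)}.
\end{itemize}
\end{corollary}

The simplest non-Fano example is $\mathbb F_1\times_{\pu}\mathbb F_1$. We do not treat $\rho_X\le2$. A list there would have to include the products of a projective space with all conic-connected manifolds of Picard number one.\par
\medskip
The proof starts from the three families of lines found in \cite{OP1}. In Section \ref{base} we show that the scroll can be chosen so that its relative canonical class has degree $0$ or $1$ on the two horizontal families, and we deduce that the base is a basic manifold. In Section \ref{class} we determine the sheaf which defines the scroll.

\section{Background material}

Manifolds are smooth complex projective varieties, and $\proj(\E)=\mathrm{Proj}\,\mathrm{Sym}\,\E$. For $S$ closed in a manifold $G$, we write $\cycl(S,G)$ for the span in $\cycl(G)$ of the curves in $S$. We use freely the standard properties of free curves \cite[II.3]{Ko}. In particular, a general deformation of a free curve avoids any given subset of codimension two.

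\subsection{Families of rational curves}

A \emph{family of rational curves} on $G$ is an irreducible component of $\mathrm{Ratcurves}^n(G)$, and it is \emph{unsplit} if it is proper. Families of lines are unsplit. We also need images of such families. So we call \emph{proper system} any irreducible closed subvariety $\M\subset\mathrm{Chow}(G)$ whose members are all irreducible and reduced rational curves. The union of its members is $\loc(\M)$, and the union of those meeting $S$ is $\loc(\M)_S$. We say that $\M$ is \emph{covering} if $\loc(\M)=G$. Set
$$\nu(\M)=\dim\M+2-\dim G.$$
For an unsplit family, deformation theory gives $\nu(\M)\ge -K_G\cdot\M-1$.

\begin{lemma}[Cf. {\cite[Section 5]{ACO}, \cite[Lemma 1.4.5]{BSW}}]\label{locus}
Let $\M$ be a proper system on $G$ and let $S\subset G$ be closed.
\begin{enumerate}
\item[(a)] $\cycl(\loc(\M)_S,G)\subset\cycl(S,G)+\langle[\M]\rangle$. A divisor class which is zero on $\M$ and nef on $S$ is nef on $\loc(\M)_S$.
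\item[(b)] Assume that $S$ is irreducible, that it meets $\loc(\M)$, and that $[\M]\notin\cycl(S,G)$. Then there is an irreducible closed $T\subset\loc(\M)_S$, swept out by curves of $\M$ and containing a component of $S\cap\loc(\M)$, with $\dim T\ge\dim S+\nu(\M)$. If $S\subset\loc(\M)$, one can add $\codim\loc(\M)$ to this bound.
\end{enumerate}
\end{lemma}

\begin{proof}
On a ruled surface, a class of degree zero on the fibers is a multiple of a fiber. This gives (a). For (b), take a component of the preimage of $S$ in the universal curve which dominates a component of $S\cap\loc(\M)$. Let $T$ be the union of the corresponding curves. By (a) and bend and break, only finitely many of them pass through a point outside $S$. Both bounds follow by counting dimensions.
\end{proof}

\begin{theorem}[\cite{Oc}]\label{product}
Assume that a manifold $G$ has numerically independent unsplit covering families of anticanonical degrees $n_1+1,\dots,n_t+1$, with $t\ge1$ and $\sum n_i=\dim G$. Then $G\simeq\prod\proj^{n_i}$, and the families are those of the lines in the factors.
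\end{theorem}

\subsection{Contractions and extremality}

\begin{proposition}[{\cite[Lemma 2.12]{Fu2}, \cite[Proposition 2.5]{BW}}]\label{bundle}
Let $\psi\colon G\to Z$ be a morphism from a manifold onto a normal projective variety. Let $L$ be a $\psi$-ample line bundle such that the general fiber is $(\proj^r,\Ol(1))$. Assume that $\psi$ is equidimensional, or that it is an elementary contraction with fibers of dimension at most $r+1$. Then $Z$ is smooth and $G=\proj(\psi_*L)$.
\end{proposition}

The next two lemmas isolate arguments used in \cite[Section 7]{OP1}.

\begin{lemma}\label{nef}
Let $D$ be a $\mathbb Q$-divisor on $G$ which is positive on some moving curve. Assume that $D^\perp\subset\cycl(G)$ is spanned by classes of covering proper systems. If $D$ is nef on a prime divisor $B$, then $D$ is nef.
\end{lemma}

\begin{proof}
If $B\cdot\M>0$ for one of the systems, then $G=\loc(\M)_B$ and Lemma (\ref{locus}) applies. Otherwise $D$ is numerically a positive multiple of $B$, so it is also nonnegative on the curves not contained in $B$.
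\end{proof}

\begin{lemma}\label{equi}
Let $\M$ be an unsplit family on $G$ with $-K_G\cdot\M=d$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\M$ is covering, and every irreducible closed $S$ with $\cycl(S,G)=\langle[\M]\rangle$ has dimension at most $d-1$;
\item[(ii)] some irreducible closed $T$ with $[\M]\notin\cycl(T,G)$ and $\dim T\ge\dim G-d+1$ meets $\loc(\M)$.
\end{enumerate}
Then $[\M]$ spans an extremal ray. Its contraction is equidimensional, with general fiber $\proj^{d-1}$ whose lines belong to $\M$. It is a $\proj$-bundle if some divisor has degree one on $\M$.
\end{lemma}

\begin{proof}
Under (ii) we have $G=\loc(\M)_T$. So any $S$ as in (i) lies in an irreducible $S'\subset\loc(\M)_S$ which meets $T$. The set $S'\cap T$ is finite, hence $\dim S'\le d-1$ and (i) holds.

Under (i) all rc$(\M)$-classes have dimension $d-1$. The indeterminacy locus of the rc$(\M)$-fibration is the union of the classes of dimension larger than the general one \cite[Proposition 1]{BCD}. So the fibration is a morphism, and it contracts exactly the ray of $[\M]$. Now apply Theorem (\ref{product}) to a general fiber, and Proposition (\ref{bundle}).
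\end{proof}

\subsection{Sheaves which are nef on lines}

A coherent sheaf $\F$ on $\pu$ is called \emph{nef} if $\F/\mathrm{torsion}$ is nef, or equivalently if $H^1(\F(-1))=0$. The lemmas below adapt the usual method for uniform bundles \cite[I.3]{OSS}.

\begin{lemma}\label{ruled}
Let $q\colon U\to T$ be a $\pu$-bundle over a smooth variety, with a section $\sigma$. Let $\F$ be a reflexive sheaf on $U$ which is nef on every fiber, and whose determinant has degree one on the fibers. Then $N=q_*\F(-\sigma)$ is invertible, the map $q^*q_*\F\to\F$ is onto, and there is an exact sequence
$$0\to N\to q_*\F\to\F|_\sigma\to0 .$$
The map $q^*N\to\F$ factors through $q^*N(\sigma)$.
\end{lemma}

\begin{proof}
The sheaf $N$ is reflexive of rank one. Base change in top degree gives $R^1q_*\F(-\sigma)=0$. This yields the exact sequence and, by Castelnuovo--Mumford regularity, the surjectivity. The last assertion is adjunction.
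\end{proof}

\begin{lemma}\label{surface}
Let $(S,C)$ be $(\pu\times\pu,\Ol(1,1))$ or $(\mathbb F_1,h)$, and let $q\colon S\to\pu$ be a ruling with fiber $A$. Let $\F$ be a vector bundle with $c_1(\F)=C$ and $c_2(\F)=c$ which is nef on the lines of the basic surface $S$. Then there is an exact sequence of vector bundles
$$0\to\Ol(C-cA)\to\F\to q^*Q\to0,$$
and $\F$ is nef on a general curve of $|C|$. If $c>C^2$, then $\F$ is not nef on some smooth curve of $|C|$.
\end{lemma}

\begin{proof}
The splitting type on every fiber of $q$ is $(1,0,\dots,0)$, which gives the sequence. It follows that $\chi(\F(-A))=C^2-c$.

A reducible $\Gamma\in|C|$ consists of a fiber, on which $\F(-A)$ is nef, and another line, on which its degrees are at least $-1$. Thus $H^1(\F(-A)|_\Gamma)=0$. For smooth $\Gamma$ this vanishing means that $\F|_\Gamma$ is nef, and it holds for general $\Gamma$ by semicontinuity.

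Assume that it holds for all $\Gamma$, so that $h^0(\F(-A)|_\Gamma)=C^2$. On $|C|=\proj^{C^2+1}$ the multiplication map
$$H^1(\F(-A-C))\otimes\Ol\to H^1(\F(-A))\otimes\Ol(1)$$
is then onto, and its kernel has rank at most $C^2$. The total Chern class of the kernel is $(1+t)^{-h^1(\F(-A))}$, and it vanishes in degree $C^2+1$. Hence $h^1(\F(-A))=0$ and $c\le C^2$.
\end{proof}

On the blow-up $\pi\colon U\to\proj^k$ of a point $p$ we denote by $\sigma$ the exceptional divisor and by $h$ the pull-back of a hyperplane. The class $A=h-\sigma$ defines a $\pu$-bundle $q\colon U\to\proj^{k-1}$.

\begin{lemma}\label{space}
Let $\F$ be a reflexive sheaf of rank $r+1\ge2$ on $\proj^k$, $k\ge2$, with $c_1=1$, locally free at $p$. Assume that $\F$ is nef on the lines through $p$ parametrized by an open set $T\subset\proj^{k-1}$ whose complement has codimension at least three. Define $\gamma$ by $q_*(\pi^*\F(-\sigma))=\Ol(1-\gamma)$. Then one of the following holds.
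\begin{enumerate}
\item[(a)] $\gamma=0$ and $\F=\Ol(1)\oplus\Ol^r$.
\item[(b)] $\gamma=1$ and $\F=\coker(\Ol(-1)\to\Ol^{r+2})$.
\item[(c)] $\gamma\ge2$, $k\ge3$, and there is an exact sequence
\begin{equation}\label{pres}
0\to\Ol(-\gamma A)\xrightarrow{(g_0,\dots,g_r,\,x)}\Ol^{r+1}\oplus\Ol(h-\gamma A)\to\pi^*\F\to0,
\end{equation}
where $x$ is a linear form with $x(p)\ne0$. In particular $\Ol(1-\gamma)$ is a quotient of $\F$ on the hyperplane $\{x=0\}$.
\item[(d)] $\gamma=c_2(\F)\ge2$, $k=2$, and $\F$ is not nef on some line.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=2$, Lemma (\ref{surface}) gives $\gamma=c_2(\F)$, and it gives (d) when $\gamma\ge2$. In all other cases
$$H^1(T,\Ol(1-\gamma))=H^1(\proj^{k-1},\Ol(1-\gamma))=0.$$
As $\pi^*\F$ is trivial on $\sigma$, the sequence of Lemma (\ref{ruled}) splits over $T$. So over $T$ we get a surjection $\Ol^{r+1}\oplus\Ol(h-\gamma A)\to\pi^*\F$ whose first component is an isomorphism along $\sigma$. Its kernel is reflexive of rank one, hence equal to $\Ol(-\gamma A)$. This is (\ref{pres}) over $T$, with $x(p)\neq 0$.

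The first map of (\ref{pres}) extends to $U$. Its cokernel has projective dimension at most one and is locally free in codimension two. It is therefore reflexive, and equal to $\pi^*\F$. Since $x$ vanishes on a divisor, some $g_i$ is nonzero, so $\gamma\ge0$. The values $\gamma=0,1$ give (a) and (b).
\end{proof}

\section{Examples}\label{exa}

Here we check that the pairs in Theorem (\ref{main}) are RCC, are covered by lines and have Picard number three. We also decide which of them are Fano.

\begin{example}[\textbf{Fiber products}]\label{exfib}
Let $X=W_1\times_{\proj^k}W_2$ and $\Lambda_i=\Lambda(\psi_i)$. Over $y\in\Lambda_i$ the image of $d\psi_i$ always contains $T_y\Lambda_i$. Conversely, any hyperplane containing $T_y\Lambda_i$ contains this image at some point of the fiber. So $X$ is smooth of the expected dimension if and only if $\Lambda_1$ and $\Lambda_2$ are disjoint or transversal. Assume this. Then $X\to W_2$ is either a blow-up with smooth connected center or a $\proj$-bundle outside codimension two, so $\rho_X=3$.

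The images in $W_i$ of two general points of $X$ lie on a conic. The two conics map isomorphically onto the same line of $\proj^k$, and their fiber product is a cubic through the given points. If one $\psi_i$ is of fiber type, then $X$ is covered by lines. If both are birational, a line through a general point comes from a line of $\proj^k$ which meets $\Lambda_1$ and $\Lambda_2$. Such a line exists if and only if $\Lambda_1$ and $\Lambda_2$ span $\proj^k$.

Let $L$ be the hyperplane class of $\proj^k$ and $L_i$ the other hyperplane class of $W_i$. Then $K_{W_i/\proj^k}=-a_iL_i+b_iL$ with $a_i\ge1$. Here $b_i=0$ for a product, $b_i=\codim\Lambda_i-1$ if $\psi_i$ is birational, and $b_i=1$ otherwise. Thus
$$-K_X=a_1L_1+a_2L_2+(k+1-b_1-b_2)L.$$
Under the conditions of the theorem the last coefficient is positive, unless $k=b_1=b_2=1$. In that case it is zero, and $K_X$ is trivial on the lines which dominate $\pu$.
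\end{example}

\begin{example}[\textbf{Trilinear divisors}]
A divisor $X=\{f=0\}$ as in (2) is Fano and covered by lines, and $\rho_X=3$ by the Lefschetz theorem. Let $x,x'\in X$ be general. For $\lambda\in(\mathbb C^*)^3$, the cubic $t\mapsto(x_i+t\lambda_ix_i')_{i=1,2,3}$ joins them. It lies in $X$ if
$$u_1\lambda_1+u_2\lambda_2+u_3\lambda_3=0,\qquad v_1\lambda_2\lambda_3+v_2\lambda_1\lambda_3+v_3\lambda_1\lambda_2=0,$$
where $u_1=f(x_1',x_2,x_3)$, $v_1=f(x_1,x_2',x_3')$, and so on. By generality all $u_i$ and $v_i$ are nonzero. So the line and the conic meet in $\proj^2$ outside the coordinate triangle, and $X$ is RCC.
\end{example}

\begin{example}[\textbf{Blow-ups along divisors of type $(2,1)$}]\label{exblow}
Let $X$ be as in (3). The center is connected, so $\rho_X=3$. Let $z_0,\dots,z_r\in H^0(\xi)$ and $u\in H^0(\xi+A)$ be the fiber coordinates. The center is $\{u=g=0\}$, where $g=\sum g_iz_i$ and the $g_i$ are quadratic forms on $\proj^{m-1}$.

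Let $Y$ be the blow-up of $\proj^m$ at $p$, let $\varepsilon$ be an equation of $\sigma$, and let $x$ be a linear form with $x(p)\ne0$. The substitutions $u=w\varepsilon$, $g=-wx$ identify $X$ with
$$\{g+xw=0\}\subset\proj_Y(\Ol^{r+1}\oplus\Ol(h-2A)),$$
and $H$ with $\xi+h+A$. This hypersurface is $\proj(\F)$, where $\F$ is the cokernel in (\ref{pres}) with $\gamma=2$. It is smooth exactly when $\{g=0\}\subset\proj^{m-1}\times\proj^r$ is smooth.

The sections $z_i$ and $w\varepsilon$ have no common zero on $X$. So $\xi+A$ and $\xi+h$ are spanned, and $H$ is ample. The fibers of $X\to Y$ are covered by lines. On a general line $\ell\subset\proj^m$, the dual of (\ref{pres}) gives $H^0(\F^\vee|_\ell(-1))=0$, hence $\F|_\ell=\Ol(1)\oplus\Ol^r$. Then $\proj(\F|_\ell)$ is a blow-up of $\proj^{r+1}$, and the general lines of $\proj^{r+1}$ are cubics of $X$. So $X$ is RCC. Finally
$$-K_X=(\xi+h)+r(\xi+A)+(m-r-1)A.$$
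This is ample if $m\ge r+2$. Its degree on the lines of $\{x=z=0\}\simeq\proj^{m-1}$ is $m-r-1$, so it is not ample otherwise.
\end{example}

\begin{example}[\textbf{Scrolls over surfaces}]\label{exsurf}
Let $(S,C)$ be as in Lemma (\ref{surface}), and let $H_S=-K_S-C$ be the polarization of the basic surface $S$. Put $r=n-2$ and $\F=\E(-H_S)$, with tautological class $\xi$. The condition on $\det\E$ in (4) says that $c_1(\F)=C$. Moreover $H^n=c_1(\E)^2-c_2(\E)$ equals
$$n^2+n+2-c_2(\F)\ \text{ on }\pu\times\pu,\qquad \tfrac12(3n^2+n+2)-c_2(\F)\ \text{ on }\mathbb F_1 .$$
So the bound on $H^n$ says that $c:=c_2(\F)>C^2$. Since $\E$ is ample, $\F$ is nef on lines. By Lemma (\ref{surface}), over some smooth curve of $|C|$ there is a section on which $\xi$ is negative. On it $-K_X=(r+1)\xi+H_S$ has degree at most $1-r$, so $X$ is not Fano.

If $S=\mathbb F_1$, then $\F$ has type $(1,0,\dots,0)$ on a general curve of $|h|$, and $X$ is RCC as in Example (\ref{exblow}).

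Let $S=\pu\times\pu$. The divisor $E=\proj(q^*Q)\in|\xi-C+cA|$ is ruled by lines with normal bundle $\Ol^r\oplus\Ol(-1)$ in $X$. The preimage $G$ of a line of the other ruling is a blow-up of $\proj^{r+1}$. A general line of $\proj^{r+1}$ gives a conic $\Gamma\subset G$ with normal bundle $\Ol(1)^r\oplus\Ol$ in $X$, and $E\cdot\Gamma=c>0$. Attach to $\Gamma$ a line $\ell$ of the ruling of $E$ which meets it. At the node, $\ell$ is transversal to $G$ and $\Gamma$ is transversal to $E$. By \cite[Lemma 2.6]{GHS}, the normal bundle $N$ of $\Gamma\cup\ell$ restricts to $\Ol(1)^{r+1}$ on $\Gamma$ and to $\Ol^{r+1}$ on $\ell$. Thus $N$ is spanned, and $H^1(N(-x-x'))=0$ for general $x,x'\in\Gamma$. So $\Gamma\cup\ell$ deforms to a smooth cubic with ample normal bundle, and $X$ is RCC.
\end{example}

To see that case (4) is effective we use Lazarsfeld--Mukai bundles \cite{La}.

\begin{proposition}
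For every $n\ge3$, all the positive values of $H^n$ allowed in case {\rm(4)} occur.
\end{proposition}

\begin{proof}
Let $t$ be such a value. Let $\Gamma$ be a smooth curve of class $\Delta=(r+1)H_S+C$, and let $g$ be its genus. Then $K_\Gamma=rH_S|_\Gamma$, and $d:=\Delta^2-t$ satisfies $d\ge g+r$. Choose a very general $L\in\pic^d(\Gamma)$ and a very general subspace $W\subset H^0(L)$ of dimension $r+1$. It has no base points. Define $\E^\vee=\ker(W\otimes\Ol_S\to L)$. Then $c_1(\E)=\Delta$, $c_2(\E)=d$, and
$$0\to W^\vee\otimes\Ol_S\to\E\to\Delta|_\Gamma\otimes L^{-1}\to0 .$$
The base locus of $W^\vee$ on $\proj(\E)$ is an irreducible curve of $H$-degree $t>0$. A line bundle which is ample on its base locus is semiample \cite{Fu1}. So it suffices to exclude curves of $H$-degree zero.

Such a curve would give a curve $Z\subset S$ and a nonzero $w\in W$ whose pull-back to the normalization of $Z$ vanishes, as a section of the pull-back of the torsion sheaf $L$. Then $Z\ne\Gamma$, and at every $x\in Z\cap\Gamma$
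$$(Z\cdot\Gamma)_x\le\mathrm{ord}_x(w)\,\mathrm{mult}_xZ\le\mathrm{ord}_x(w)\,(H_S\cdot Z).$$
Since $Z\cdot\Gamma\ge(r+1)H_S\cdot Z$, the divisor of $w$ has the following property. It contains distinct points $x_1,\dots,x_j$ with total multiplicity at least $r+1$, such that $\sum m_ix_i$ comes from $\pic(S)$ for some positive integers $m_i$.

Any $r+1$ distinct points impose independent conditions on $|K_\Gamma|$. So at distinct points the map $(x_i)\mapsto\sum m_ix_i\in\pic(\Gamma)$ has rank at least $\min(j,r+1)$. Hence the divisors with the above property lie in countably many subvarieties of $\mathrm{Sym}^d\Gamma$ of codimension at least $r+1$. A very general $r$-dimensional linear system misses them all.
\end{proof}

\section{Preliminaries}

In this section we characterize the basic manifolds without using a polarization. The arguments are in the spirit of \cite{Wi} and \cite{IR}; for related results on Fano manifolds see \cite{KF}.

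\begin{statement}\label{setting}
Let $G$ be a rationally connected manifold with $\rho_G=2$. Let $\psi\colon G\to Z$ be an elementary contraction with $\dim Z=k$ and general fiber $\proj^s$, $s\ge1$. Assume that the lines of the general fibers belong to an unsplit family $\M$. Let $\M'$ be a proper system which is numerically independent of $\M$, and let $D,D'$ be the basis dual to $[\M],[\M']$.
\end{statement}

A prime divisor which does not dominate $Z$ is numerically a positive multiple of $D'$, so its image is a divisor. Let $T\subset Z$ be a general complete intersection curve, with smooth preimage $G_T$. Any two points of a fiber of $G_T\to T$ lie on a curve of $\M$, so the fibers are irreducible. By Tsen's theorem $G_T$ has a line bundle of degree one on $\M$, and it is relatively ample because the fibers are irreducible. So $G_T\to T$ is a $\proj$-bundle. Consequently $\psi$ is smooth, with fibers $\proj^s$, over a smooth open set $Z^0$ whose preimage $G^0$ has complement of codimension at least two.

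In particular $K_{G/Z}$ is defined as an integral divisor, and
$$K_{G/Z}\equiv-(s+1)D+eD',\qquad e:=K_{G/Z}\cdot\M'\in\mathbb Z .$$
Over a smooth complete curve $T\to Z^0$, the class $D$ is the tautological class of a $\mathbb Q$-twisted bundle of degree $e\,(D'\cdot T)$. Therefore
\begin{equation}\label{numbers}
D^{s+1}D'^{\,k-1}=e\,D^sD'^{\,k},\qquad D^sD'^{\,k}>0 .
\end{equation}

\begin{lemma}\label{divisor}
In the setting {\rm(\ref{setting})} assume that $e>0$. Let $E$ be a prime divisor covered by $k$-dimensional subvarieties $S$ with $\cycl(S,G)=\langle[\M']\rangle$. Then $E\cdot\M=1$ and $E\cdot\M'\le-e$.
\end{lemma}

\begin{proof}
A general very free curve of $G$ gives a map $\pu\to Z^0$, of $D'$-degree $\delta>0$. The pull-back of $G$ is $\proj(\bigoplus\Ol(b_j))$ with tautological class $D$, where $b_0\le\dots\le b_s$ are rational numbers with sum $e\delta$.

Each $S$ maps finitely onto $Z$. So the pull-back of $E$ is covered by horizontal curves of $D$-degree zero. These lie in the hyperplane subbundle defined by any summand of positive degree. Hence $b_s$ is the only positive degree, and the pull-back of $E$ is the corresponding subbundle. It is reduced because the general fiber of $E\to Z$ is. Thus $E\cdot\M=1$ and $E\cdot\M'=-b_s/\delta\le-e$.
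\end{proof}

\begin{proposition}\label{tworays}
In the setting {\rm(\ref{setting})} assume that $\M'$ is an unsplit family, that $-K_G\cdot\M'=k$, and that $e>0$. Then $e=1$, $G$ is a basic manifold, and $D,D'$ are its hyperplane classes.
\end{proposition}

\begin{proof}
{\bf Case 1:} $\M'$ is not covering.\par\smallskip
The sets $\loc(\M')_y$ map finitely to $Z$. By Lemma (\ref{locus}) they have dimension $k$, and $E=\loc(\M')$ is a divisor. Lemma (\ref{divisor}) gives $E\cdot\M=1$, so $\psi$ is a $\proj$-bundle by Lemma (\ref{equi})(ii). The divisor $E$ contains no fiber $\Phi$, since otherwise $\dim\loc(\M')_\Phi\ge s+k$. So $E$ is a $\proj^{s-1}$-bundle over $Z$, and in particular it is smooth.

On $E$ the family $\M'$ is unsplit, of anticanonical degree $k-E\cdot\M'\ge k+e$. This degree is at most $\dim\loc(\M')_y+1=k+1$. Hence $e=1$ and $E\cdot\M'=-1$. By Theorem (\ref{product}), $E=\proj^{s-1}\times\proj^k$, so $Z=\proj^k$ with hyperplane class $D'$. Now $D=E+D'$, and the sequence
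$$0\to\Ol(1)\to\psi_*\Ol(D)\to\Ol^s\to0$$
splits. So $G=\proj(\Ol(1)\oplus\Ol^s)$ is basic.\par\medskip

{\bf Case 2:} $\M'$ is covering.\par\smallskip
For a general fiber $\Phi$ of $\psi$, the class $D$ is nef on $\loc(\M')_\Phi$, which has dimension at least $s+k-1$. By Lemma (\ref{nef}) $D$ is nef, so the ray of $[\M']$ has a contraction $\psi'\colon G\to Z'$. By (\ref{numbers}) we have $\dim Z'\ge s+1$. So the general fiber of $\psi'$ has dimension $k-1$, and it is $\proj^{k-1}$ by Theorem (\ref{product}). Set $e'=K_{G/Z'}\cdot\M$. Formula (\ref{numbers}) for $\psi'$ reads $D^sD'^{\,k}=e'D^{s+1}D'^{\,k-1}$. Thus $ee'=1$, and $e=e'=1$.

The situation is now symmetric. If $\psi$ is not equidimensional, then $\psi'$ is, by Lemma (\ref{equi})(ii). So we may assume that $\psi$ is equidimensional. Since $K_{G/Z'}\cdot\M=1$, it is a $\proj$-bundle.

Pull back the $\mathbb Q$-twisted bundle with tautological class $D$ to the normalization of a curve of $\M'$. It is nef of degree one and has a quotient of degree zero, so it is $\Ol(1)\oplus\Ol^s$. Hence $\psi$ is birational on every curve of $\M'$, and the curves with a given image form a set of dimension at most $s-1$. The images form a covering proper system on $Z$ of dimension at least $(s+2k-3)-(s-1)=2k-2$. Its general member is free, of anticanonical degree $k+e=k+1$. So this system is a whole family of rational curves, and $Z=\proj^k$ with hyperplane class $D'$.

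Finally $D=K_{G/Z'}+kD'$ is integral, and $\psi_*\Ol(D)$ is a nef bundle with $c_1=1$. It falls in case (a) or (b) of Lemma (\ref{space}), so $G$ is basic.
\end{proof}

\begin{corollary}\label{basic}
Let $Y$ be a manifold with $\rho_Y=2$. Let $\M,\M'$ be numerically independent unsplit families, with $\M$ covering. If $[\M]+[\M']$ is the class of a very free map $\pu\to Y$, then $Y$ is basic and $[\M],[\M']$ are the classes of its lines.
\end{corollary}

\begin{proof}
Let $d,d'$ be the anticanonical degrees, so that $d+d'\ge\dim Y+1$. By Lemmas (\ref{locus}) and (\ref{nef}), applied to $\loc(\M)_{\loc(\M')_y}$, the class $[\M]$ is extremal. Let $\psi\colon Y\to Z$ be its contraction, and put $k=\dim Z$, $s=\dim Y-k$. Then $s\ge d-1$ and $k\ge d'-1+\codim\loc(\M')$.

If $(s,k)=(d-1,d'-1)$, Theorem (\ref{product}) applies. If $(s,k)=(d,d'-1)$, we apply Lemma (\ref{equi})(ii) to $\M'$ and a fiber of $\psi$, and we exchange the two families. So we may assume $(s,k)=(d-1,d')$, and we are in the setting (\ref{setting}). A general very free curve $C$ of the given class is also very free in $Z^0$, so $-K_Z\cdot C\ge k+1$. Hence
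$$e-(s+1)=K_{Y/Z}\cdot C\ge-(s+k+1)+(k+1).$$
So $e>0$, and Proposition (\ref{tworays}) applies.
\end{proof}

\section{RCC manifolds covered by lines: the base of the scroll}\label{base}

From now on $(X,H)$ is RCC with respect to a family $V$ of cubics, it is covered by lines, and $\rho_X\ge3$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 5.3]{OP1}}]\label{OP}
We have $\rho_X=3$. There are numerically independent families of lines $\li^1,\li^2,\li^3$ with $[V]=\sum[\li^i]$ such that $X$ is connected by chains of their curves. They can be ordered so that $\li^1$ is covering, $\loc(\li^2)$ dominates the base of the rc$(\li^1)$-fibration, and $\loc(\li^3)$ dominates the base of the rc$(\li^1,\li^2)$-fibration.
\end{theorem}

Let $D_1,D_2,D_3$ be the basis dual to the classes $[\li^i]$, and let $d_i=-K_X\cdot\li^i$. A general curve of $V$ is very free, so $d_1+d_2+d_3\ge n+1$.

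We call \emph{admissible scroll} the contraction of an extremal ray spanned by some $[\li^i]$, provided that its general fiber is $\proj^{d_i-1}$ and all its fibers have dimension at most $d_i$. The next statement is what the proof of \cite[Theorem 1.2]{OP1} yields. We need this precise form, so we include an argument along the same lines.

\begin{proposition}\label{scroll}
$X$ has an admissible scroll.
\end{proposition}

\begin{proof}
We may assume that Lemma (\ref{equi}) applies to none of the $\li^i$. Then for each $i$ there is an irreducible $S_i$ with $\cycl(S_i,X)=\langle[\li^i]\rangle$ and $\dim S_i\ge d_i$. If $c_i:=\codim\loc(\li^i)$ is positive, we take $S_i\subset\loc(\li^i)_x$ with $x$ general in $\loc(\li^i)$, and $\dim S_i\ge d_i-1+c_i$. Moreover, for $\{i,j,l\}=\{1,2,3\}$:
\begin{itemize}
\item[$(*)$] no irreducible closed $T$ with $\cycl(T,X)\subset\langle[\li^i],[\li^j]\rangle$ and $\dim T\ge d_i+d_j$ meets $\loc(\li^l)$.
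\end{itemize}

Let $\pi$ be the rc$(\li^1,\li^2)$-fibration. Its general fiber has dimension at least $d_1+d_2-2+c_2$, and its base has dimension at least $d_3-1+c_3$. So $c_2+c_3\le2$. If $c_j=2$, then $\loc(\li^1)_{S_j}$ contradicts $(*)$. If $(c_2,c_3)=(1,0)$ we can exchange $\li^2$ and $\li^3$. Thus either all three families are covering, or $c_3=1$ and $c_2\le1$.

By the dominance conditions, if $\loc(\li^2)$ is a divisor then it is positive on $\li^1$. Likewise, if $\loc(\li^3)$ is a divisor then it is positive on $\li^1$ or on $\li^2$. In particular:
\begin{itemize}
\item[$(**)$] $\loc(\li^3)$ meets every closed set which contains a curve proportional to $[\li^1]$ and a curve proportional to $[\li^2]$.
\end{itemize}

We show that $[\li^1]$ is extremal. If all families are covering, $D_i$ is nef on $\loc(\li^j)_{\loc(\li^l)_{S_i}}$, which has dimension at least $n-1$. So every $D_i$ is nef by Lemma (\ref{nef}).

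Assume instead that $E=\loc(\li^3)$ is a divisor. The closure of $\pi^{-1}\pi(S_3)$ has codimension at most one, and $D_3$ is nef on it by Lemma (\ref{locus}). If it is a divisor, it misses the general fiber of $\pi$, so it is a positive multiple of $D_3$. In either case $D_3$ is nef. Next, Lemma (\ref{locus}) gives $T\subset\loc(\li^1)_{S_2}$ containing $S_2$, with $\dim T\ge d_1+d_2-1$. By $(**)$ it meets $E$. So $E=\loc(\li^3)_T$, and $D_2$ is nef on $E$. If $E\cdot\li^1>0$, then $D_2$ is nef on $X=\loc(\li^1)_E$. Otherwise $E\equiv\beta D_2+\beta'D_3$ with $\beta>0$, and $D_2+tD_3$ is nef for $t\gg0$. In both cases $[\li^1]$ is extremal.

Let $\f$ be its contraction. If a component $\Phi$ of a fiber had dimension larger than $d_1$, the subset of $\loc(\li^2)_\Phi$ given by Lemma (\ref{locus})(b) would contradict $(*)$ and $(**)$. If all fibers had dimension $d_1$, so would a component of $\f^{-1}\f(S_2)$ containing $S_2$. So the general fiber has dimension $d_1-1$, and Theorem (\ref{product}) applies to it.
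\end{proof}

Let $\f\colon X\to Y$ be any admissible scroll. Renumber the families so that it contracts $\li^1$, and set $r=d_1-1$ and $m=\dim Y$. By Proposition (\ref{bundle}), $Y$ is smooth and $X=\proj(\E)$ with $\E=\f_*H$. Let $J\subset Y$ be the set where $\E$ is not locally free; over it the fibers are $\proj^{r+1}$. Since $\f$ is elementary, $\f^{-1}(J)$ has codimension at least two. So $\codim J\ge3$, and $\E$ is reflexive with local resolutions $0\to\Ol\to\Ol^{r+2}\to\E\to0$.

For a rational curve $\mu\subset Y$, let $\E_\mu$ be the pull-back of $\E$ to the normalization, modulo torsion. It is ample, and the lines of $X$ over $\mu$ correspond to its quotients $\Ol(1)$. In particular they map birationally onto $\mu$. If $\mu\not\subset J$, then
\begin{equation}\label{drop}
r+1\le\deg\E_\mu\le\det\E\cdot\mu ,
\end{equation}
and the second inequality is strict exactly when $\mu$ meets $J$.

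The images of $\li^2,\li^3$ are proper systems $\M^2,\M^3$ on $Y$. They connect $Y$, so we may assume that $\M^2$ is covering. For $j=2,3$ set
$$e_j=K_{X/Y}\cdot\li^j=\det\E\cdot\M^j-(r+1),\qquad\text{so that}\quad -K_Y\cdot\M^j=d_j+e_j .$$
A general curve of $V$ maps to a very free curve of class $[\M^2]+[\M^3]$. Therefore
\begin{equation}\label{sum}
d_2+d_3\ge m,\qquad d_2+d_3+e_2+e_3\ge m+1 .
\end{equation}

\begin{lemma}\label{image}
Assume that a general $\mu\in\M^j$ is not contained in $J$. Then:
\begin{enumerate}
\item[(a)] $e_j\ge0$ and $\nu(\M^j)\ge d_j-1$.
\item[(b)] Assume that $\nu(\M^j)=d_j-1$. If $\mu\cap J=\emptyset$, then $e_j=0$. If $\M^j$ is covering, then $\li^j$ is covering and $e_j=0$.
\item[(c)] If $e_j\le1$, then $\M^j$ is contained in an unsplit family.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dim\li^j\ge m+r+d_j-3$, and the lines over $\mu$ form a space of dimension at most $r$. With (\ref{drop}) this gives (a). Equality forces $\E_\mu=\Ol(1)^{r+1}$, with all the lines over $\mu$ belonging to $\li^j$. If $\M^j$ is covering, then so is $\li^j$, and its general member avoids $\f^{-1}(J)$. This gives (b).

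For (c), let $\mu'$ be general in a family containing $\M^j$. By (\ref{drop}), $\deg\E_{\mu'}\le r+2$. So $\E_{\mu'}$ has a summand $\Ol(1)$, and $\mu'$ is the image of a line. Every limit of such curves is again the image of a line, so it is irreducible and reduced.
\end{proof}

\begin{proposition}\label{good}
$X$ has an admissible scroll $\f\colon X\to Y$ such that $e_2,e_3\in\{0,1\}$, $Y$ is a basic manifold, and $[\M^2],[\M^3]$ are the classes of its lines.
\end{proposition}

\begin{proof}
By Lemma (\ref{image}) and Corollary (\ref{basic}), it suffices to find an admissible scroll such that, for $j=2,3$, we have $e_j\le1$ and the general curve of $\M^j$ is not contained in $J$. We start from an admissible scroll $\f$, chosen to be a $\proj$-bundle if this is possible.\par\medskip

{\bf Step 1:} $[\M^2]$ is extremal.\par\smallskip
There is an irreducible $S\subset Y$ with $\cycl(S,Y)=\langle[\M^3]\rangle$ and $\nu(\M^2)+\dim S\ge m-1$. If $\M^3$ is not covering, the image of $\loc(\li^3)_x$ provides $S$ with $\dim S\ge d_3$. If $\M^3$ is covering, we use $\dim S\ge\nu(\M^3)$, Lemma (\ref{image}) and (\ref{sum}). Now Lemma (\ref{nef}) applies to $\loc(\M^2)_S$.

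Let $\psi\colon Y\to Z$ be the contraction of $[\M^2]$, and put $k=\dim Z$, $s=m-k$. The sets $\loc(\li^3)_x$ map finitely to $Z$, so
$$s\ge\nu(\M^2)\ge d_2-1,\qquad k\ge d_3-1+\codim\loc(\li^3).$$

{\bf Step 2:} We may assume that $e_j\le1$ whenever $\M^j$ is covering.\par\smallskip
By symmetry we consider $j=2$. Let $P$ be a general fiber of $\psi$, and let $G=\f^{-1}(P)$.

Assume that $k=d_3-1$. By Lemma (\ref{equi})(ii) with $T=G$, the family $\li^3$ defines a $\proj^k$-bundle $X\to Y_3$. The class $D_3$ comes from $Z$, so $D_3^{k+1}=0$ and $K_{X/Y_3}\equiv-(k+1)D_3$. Thus the scroll $X\to Y_3$ has the required properties.

Assume that $k\ge d_3$ and $e_2>0$. Then $d_2\le\nu(\M^2)\le s\le d_2$. So $P$ is swept out by a proper system of curves through one point, and $\rho_P=1$. The map $G\to P$ is a $\proj^r$-bundle outside codimension two, so $\rho_G=2$. A family of lines of $G$ containing a curve of $\li^2$ has anticanonical degree $d_2=\dim P$. Proposition (\ref{tworays}), applied to $G\to P$, gives $e_2=1$.\par\medskip

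{\bf Step 3:} The case in which $\M^3$ is not covering.\par\smallskip
Let $\mu\in\M^3$ be general. If $\mu\cap J=\emptyset$ and $e_3=0$ we are done. Otherwise some $\loc(\M^3)_y$ has a component $S$ of dimension at least $d_3+1$. Indeed, if $\mu$ meets $J$, the pairs $(\mu,y)$ with $y\in\mu\cap J$ form a set of dimension at least $\dim\li^3-r\ge m+d_3-3$, whether or not $\mu\subset J$, while $\dim J\le m-3$. If $\mu\cap J=\emptyset$ and $e_3>0$, then Lemmas (\ref{image}) and (\ref{locus}) give
\begin{equation}\label{big}
\dim\loc(\M^3)_y\ge d_3+\codim\loc(\M^3)\quad\text{for all }y\in\loc(\M^3).
\end{equation}

It follows that $k=d_3+1$ and $s=\nu(\M^2)=d_2-1$. So $\li^2$ is covering and $e_2=0$. A component of $\f^{-1}(S)$ has dimension at least $r+k=n-d_2+1$. By Lemma (\ref{equi}), $\li^2$ defines a $\proj^s$-bundle $\f_2\colon X\to Y_2$. By our initial choice $\f$ is then a $\proj$-bundle too. So $J=\emptyset$, and (\ref{big}) shows that $E=\loc(\M^3)$ is a divisor covered by the $k$-dimensional sets $\loc(\M^3)_y$.

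By Lemma (\ref{image})(c) and Theorem (\ref{product}), $\psi$ is as in (\ref{setting}). Let $e=K_{Y/Z}\cdot\M^3$. If $e>0$, Lemma (\ref{divisor}) gives
$$0\le E\cdot([\M^2]+[\M^3])\le1-e,$$
because $[\M^2]+[\M^3]$ is a moving class. So $e\le1$ in any case. Over $Z^0$, the map $\f$ sends the fibers of $\f_2$ isomorphically onto those of $\psi$. Hence $K_{X/Y_2}=\f^*K_{Y/Z}$, which has degree $0$ on $\li^1$ and degree $e\le1$ on $\li^3$. So $\f_2$ is the required scroll.
\end{proof}

\section{RCC manifolds covered by lines: classification}\label{class}

We now complete the proof of Theorem (\ref{main}). In view of Section \ref{exa}, it remains to show that $(X,H)$ is in the list.

\begin{proof}[Proof of Theorem {\rm(\ref{main})}]
Take $\f\colon X=\proj(\E)\to Y$ as in Proposition (\ref{good}). Let $A_2,A_3$ be the hyperplane classes of $Y$, dual to $[\M^2],[\M^3]$. The reflexive sheaf $\F=\E(-A_2-A_3)$ is nef on every line of $Y$. With $\xi$ its tautological class,
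$$c_1(\F)=e_2A_2+e_3A_3,\qquad H=\xi+A_2+A_3.$$
The anticanonical degree of $[\M^2]+[\M^3]$ is $m+2$ if $Y$ is a product and $m+1$ otherwise. By (\ref{sum}) it is at least $m+e_2+e_3$. So $e_2=e_3=1$ can occur only if $Y$ is a product.

We will obtain several descriptions of $X$ as a fiber product of the expected dimension, in which a factor is a divisor of type $(1,1)$. Such a divisor is smooth, since $X$ would be singular over any of its singular points. By Example (\ref{exfib}), the conditions on the $\Lambda(\psi_i)$ in case (1) then hold automatically.\par\bigskip

{\bf Case 1:} One of the $e_j$ vanishes, say $e_2=0$.\par\medskip
Let $\psi\colon Y\to\proj^k$ be the contraction of $[\M^2]$, and let $\Lambda=\Lambda(\psi)$. Here $\psi$ may be birational, as we no longer assume that $\M^2$ is covering. By (\ref{drop}), a line contracted by $\psi$ which meets $J$ lies in $J$. So $J=\psi^{-1}(J')$ for a closed set $J'$. The fibers over $\Lambda$ have dimension $m-k+1$ or more, and $\codim J\ge3$. Hence $B:=J'\cap\Lambda$ has codimension at least four in $\proj^k$, and $\codim J'\ge3$.

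A vector bundle on a projective space which is trivial on all lines through a point is trivial \cite[I.3.2.1]{OSS}. So $\F$ is trivial on the fibers of $\psi$ outside $J$. The conormal bundle of a fiber is the sum of a trivial bundle and possibly $\Ol(1)$ or $T_{\proj}(-1)$. Its symmetric powers have no $H^1$. By the theorem on formal functions, $\F$ descends to a vector bundle on $\proj^k\setminus J'$. Let $\overline\F$ be its reflexive extension. Since $\psi$ is smooth over $\proj^k\setminus\Lambda$, we have $\F=\psi^*\overline\F$ over $\proj^k\setminus B$.

If $\psi$ is of fiber type, every line of $\proj^k$ is the image of a line of $Y$. If $\psi$ is birational, this holds for the lines which meet $\Lambda$. We call these lines \emph{liftable}. The sheaf $\overline\F$ is nef on every liftable line which misses $B$. Choose $p\notin J'$, with $p\in\Lambda$ if $\psi$ is birational. All lines through $p$ are liftable, and those meeting $B$ form a subset of codimension at least three in $\proj^{k-1}$.

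If $e_3=0$, every line which meets $J$ lies in $J$, so $J=\emptyset$. Then $\overline\F$ is trivial, and $X=Y\times\proj^r$ is in case (1). Assume from now on that $e_3=1$. If $k=1$, then $\overline\F=\Ol(1)\oplus\Ol^r$ and $X$ is in case (1). If $k\ge2$ we apply Lemma (\ref{space}) to $\overline\F$.

In cases (a) and (b) of the lemma, $\psi^*\overline\F$ has projective dimension at most one and is locally free outside $J$. So it is reflexive, and equal to $\F$. Then $X=\proj(\overline\F)\times_{\proj^k}Y$, where $\proj(\overline\F)$ is $\proj(\Ol(1)\oplus\Ol^r)$ or a divisor of type $(1,1)$ in $\proj^k\times\proj^{r+1}$. This is case (1).

In case (d) we have $B=\emptyset$, so some line is not liftable. Then $Y=\mathbb F_1$, $c_1(\F)=h$ and $c_2(\F)\ge2$. By Example (\ref{exsurf}) this is case (4).

In case (c), every liftable line in the hyperplane $\Pi=\{x=0\}$ meets $B$. So $\psi$ is birational. The set $B$ is empty or has codimension at least two in $\Lambda$, because $\psi^{-1}(B)\subset J$. If $\dim\Lambda>0$, a general line of $\Pi$ through a point of $(\Pi\cap\Lambda)\setminus B$ is liftable and misses $B$, a contradiction. So $\Lambda=\{p\}$, and $\F$ is given by (\ref{pres}). On $\Pi$ the ample sheaf $\E=\F(h+A)$ has the quotient $\Ol(3-\gamma)$, so $\gamma=2$. By Example (\ref{exblow}) this is case (3).\par\bigskip

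{\bf Case 2:} $e_2=e_3=1$ and $Y=\proj^a\times\proj^b$.\par\medskip
If $a=b=1$ and $c_2(\F)\ge3$, we are in case (4). So we may assume that either $b\ge2$, or $a=b=1$ and $c_2(\F)\le2$.

Let $p\in\proj^a$ be general. The restriction $\F_p$ of $\F$ to $\{p\}\times\proj^b$ is reflexive and nef on all lines. By Lemma (\ref{space}), or directly if $b=1$, we have $\F_p=\coker(\cK\to\cP)$ with
$$(\cK,\cP)=(0,\ \Ol(1)\oplus\Ol^r)\quad\text{or}\quad(\cK,\cP)=(\Ol(-1),\ \Ol^{r+2}).$$
We keep the same symbols for the pull-backs of these sheaves from $\proj^b$.

Consider the $\pu$-bundle $q\colon \mathrm{Bl}_p\proj^a\times\proj^b\to\proj^{a-1}\times\proj^b$, with the section lying over $\{p\}\times\proj^b$. The pull-back of $\F$ has projective dimension at most one and is locally free in codimension two, so it is reflexive. Lemma (\ref{ruled}) expresses its direct image as an extension of $\F_p$ by a line bundle $N=\Ol(\alpha,\beta)$, where $\alpha=0$ if $a=1$.

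If $a\ge2$, apply Lemma (\ref{space}) on a general $\proj^a\times\{p'\}$. It shows that $\alpha=1$ if $\F$ splits there, and $\alpha=0$ otherwise. Exchanging the factors if necessary, we may therefore assume that $\alpha=0$ or $\cK=0$. If $a=b=1$, then $\beta=1-c_2(\F)\ge-1$, and both presentations of $\F_p$ are available. In that case we take the first one if $\beta\ge0$ and the second one if $\beta=-1$.

With these choices $\mathrm{Ext}^1(\cP,N)=0$, so the direct image is $\coker(\cK\to\cP\oplus N)$. By Lemma (\ref{ruled}) we obtain on $Y$ a surjection
$$\coker\big(\cK\to\cP\oplus\Ol(\alpha,\beta)\big)\to\F .$$
For $\alpha=1$ we use here the factorization through $q^*N(\sigma)$, which is the pull-back of $\Ol_Y(1,\beta)$. The source of this surjection is reflexive. So its kernel is reflexive of rank one, and it equals $\Ol(\alpha-1,\beta)$. Our choices also give $\mathrm{Ext}^1(\Ol(\alpha-1,\beta),\cK)=0$. Thus there is an exact sequence
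$$0\to\cK\oplus\Ol(\alpha-1,\beta)\to\cP\oplus\Ol(\alpha,\beta)\to\F\to0 .$$
Denote by $x$ the component $\Ol(\alpha-1,\beta)\to\Ol(\alpha,\beta)$, which is a linear form on $\proj^a$, and by $t$ the component $\Ol(\alpha-1,\beta)\to\cP$.

Assume that $\beta<0$. The component $\cK\to\Ol(\alpha,\beta)$ is nonzero, since otherwise $\F$ would have the quotient $\Ol(\beta)$ on $\{y\}\times\proj^b$ whenever $x(y)=0$. So $\cK=\Ol(0,-1)$, $(\alpha,\beta)=(0,-1)$, and this component is an isomorphism. Hence $\F=\coker(\Ol(-1,-1)\to\Ol^{r+2})$, and we are in case (2).

Assume that $\beta\ge0$. The common zeros of $x$ and $t$ lie in $J$, so $t\neq0$. Hence $\beta\le1$. If $\beta=1$, then $\cK=0$ and $t$ maps to the summand $\Ol(0,1)$, so $\F=\Ol^r\oplus\Ol(1,1)$. Then $\xi-A_2-A_3$ is effective and has degree $-1$ on $V$, which is absurd. So $\beta=0$, and three possibilities remain.
\begin{itemize}
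\item $\alpha=0$ and $\cK\ne0$. Then $X$ is the fiber product over $\proj^{r+2}$ of two divisors of type $(1,1)$, in $\proj^a\times\proj^{r+2}$ and in $\proj^b\times\proj^{r+2}$.
\item $\alpha=0$ and $\cK=0$. Then $X$ is the fiber product over $\proj^{b+r+1}$ of the blow-up $\proj_{\proj^b}(\Ol(1)\oplus\Ol^{r+1})$ and a divisor of type $(1,1)$ in $\proj^a\times\proj^{b+r+1}$.
\item $\alpha=1$ and $\cK=0$. The component of $t$ in $\Ol^r$ is nonzero, since otherwise $\codim J\le2$. So $\F=\Ol(1,0)\oplus\Ol(0,1)\oplus\Ol^{r-1}$, and $X$ is the fiber product of two blow-ups of $\proj^n$ along linear subspaces.
\end{itemize}
All three belong to case (1).
\end{proof}

\begin{proof}[Proof of Corollary {\rm(\ref{fano})}]
By Proposition (\ref{good}), $X$ is birational to $Y\times\proj^r$ with $Y$ basic, so it is rational. The other assertions follow from Theorem (\ref{main}) and the computations of Section \ref{exa}.
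\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACO} M. Andreatta, E. Chierici and G. Occhetta, Generalized Mukai conjecture for special Fano varieties, \emph{Cent. Eur. J. Math.} 2 (2004), 272--293.
\bibitem{BW} E. Ballico and J. A. Wi\'sniewski, On B\u anic\u a sheaves and Fano manifolds, \emph{Compositio Math.} 102 (1996), 313--335.
\bibitem{BSW} M. C. Beltrametti, A. J. Sommese and J. A. Wi\'sniewski, Results on varieties with many lines and their applications to adjunction theory, in \emph{Complex algebraic varieties}, Lecture Notes in Math. 1507, Springer, 1992, 16--38.
\bibitem{BCD} L. Bonavero, C. Casagrande and S. Druel, On covering and quasi-unsplit families of curves, \emph{J. Eur. Math. Soc.} 9 (2007), 45--57.
\bibitem{KF} K. Fujita, Around the Mukai conjecture for Fano manifolds, arXiv:1409.8433.
\bibitem{Fu1} T. Fujita, Semipositive line bundles, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 30 (1983), 353--378.
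\bibitem{Fu2} T. Fujita, On polarized manifolds whose adjoint bundles are not semipositive, in \emph{Algebraic geometry, Sendai 1985}, Adv. Stud. Pure Math. 10, 1987, 167--178.
\bibitem{GHS} T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} 16 (2003), 57--67.
\bibitem{IR} P. Ionescu and F. Russo, Conic-connected manifolds, \emph{J. Reine Angew. Math.} 644 (2010), 145--157.
\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{La} R. Lazarsfeld, Brill--Noether--Petri without degenerations, \emph{J. Differential Geom.} 23 (1986), 299--307.
\bibitem{Oc} G. Occhetta, A characterization of products of projective spaces, \emph{Canad. Math. Bull.} 49 (2006), 270--280.
\bibitem{OP1} G. Occhetta and V. Paterno, Rationally cubic connected manifolds I: manifolds covered by lines, \emph{J. Math. Soc. Japan} 64 (2012), 941--967. Numbering as in arXiv:1003.4936.
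\bibitem{OP2} G. Occhetta and V. Paterno, Rationally cubic connected manifolds II, \emph{Rev. Mat. Iberoam.} 28 (2012), 815--838.
\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.
\bibitem{Su} T. Suzuki, On the Picard number of rationally quartic connected manifolds, \emph{Internat. J. Math.} 25 (2014).
\bibitem{Wi} J. A. Wi\'sniewski, On Fano manifolds of large index, \emph{Manuscripta Math.} 70 (1991), 145--152.
\end{thebibliography}

\end{document}
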